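\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{entry}{\begin{list}{X}{\setlength{\labelwidth}{55pt}%
\setlength{\leftmargin}{62pt}\setlength{\itemsep}{.3pc}}}{\end{list}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\bN}{\mathbf N}
\newcommand{\fb}{\mathbf f}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}

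\begin{document}

\title{$H^p$ and the distribution of the random dyadic square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treil proved that the quadratic mean, over all dyadic lattices, of the dyadic square function characterizes the one-parameter and multi-parameter Hardy spaces $H^1$. We show that the mean can be replaced by the median, or by any other quantile, and that the resulting function characterizes $H^p$ exactly when $p>N/(N+1)$. Here $N$ is the largest dimension of a factor. We also find the exact growth of the upper quantiles.

As a consequence we determine all pairs $(p,q)$ for which the $L^q$ mean characterizes $H^p$, and all rearrangement invariant norms that can be used in place of the mean. For $p>1$ one can even choose the lattice arbitrarily at each point. The results hold for any number of parameters.
\end{abstract}

\maketitle
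\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section*{Notation}

\begin{entry}
\item[$X$] the product $X_1\times\dots\times X_n$, where $X_i=\R^{N_i}$. We put $\bN=(N_1,\dots,N_n)$, $N=\max N_i$ and $d=\sum N_i$. Distances are taken in the norm $|\cdot|_\infty$.
\item[$\bj,\bk,\bm$] elements of $\Z^n$, ordered entrywise; $|\bk|=\sum|k_i|$. In expressions such as $\bk-l$ or $\bk\le l$ the integer $l$ stands for $(l,\dots,l)$.
\item[$H^p$] the $n$-parameter Hardy space on $X$, $0<p<\infty$; see Section \ref{sA}.
\item[$M_\rho g$] $(M|g|^\rho)^{1/\rho}$, where $M$ is the strong maximal operator on $X$.
\item[$\xi^*(t)$] the quantile $\inf\{\lambda\ge0:\bP(\xi>\lambda)\le t\}$ of a random variable $\xi\ge0$.
\item[$\fb_p$] the space of sequences $c=(c_R)_{R\in\cD_0}$ with finite quasi-norm $\|c\|_{\fb_p}=\|(\sum|c_R|^2\1_R)^{1/2}\|_p$.
\end{entry}

\subsection*{Rectangles}
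Let $R_\bk=\prod_i[0,2^{k_i})^{N_i}$. The set $R=u+R_\bk$ is the \emph{rectangle of scale $\bk$ with corner $u$}. Halving all its sides produces $2^d$ \emph{children}, which we label by $\iota\in\{0,1\}^d$ in the obvious way. The concentric dilate of $R$ is written $\lambda R$. For $n=1$ rectangles are cubes, and $\ell(Q)$ is the side of a cube $Q$.

\subsection*{Random dyadic lattice}
In a single factor $X_i$, take independent vectors $\om_j$, $j\in\Z$, uniformly distributed in $\{0,1\}^{N_i}$, and move the standard dyadic cubes of side $2^k$ by $\sum_{j<k}2^j\om_j$. Doing this independently in all factors gives a lattice $\cD(\om)$ of rectangles, $\om\in\Om$, with the same law as in \cite{T}. The standard lattice is $\cD_0=\cD(0)$. We use three properties.
\begin{enumerate}
\item[(P1)] The law is invariant under translations and under dilations of the factors by powers of $2$. The corner of the rectangle of scale $\bk$ containing $x$ is uniformly distributed in $x-R_\bk$.
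\item[(P2)] A set of diameter $r$ lies in one rectangle of scale $\bk$ with probability at least $1-Cr\max_i2^{-k_i}$.
\item[(P3)] Given an event $Z$ and $\tau>0$, there is $J$ such that $|\bP(Z\cap Z')-\bP(Z)\bP(Z')|<\tau$ for every event $Z'$ determined by the rectangles of scales $\le-J$.
\end{enumerate}
For (P3), approximate $Z$ by an event that depends on finitely many $\om_j$.

\section{Introduction and main results}

In all theorems below, $f$ ranges over the functions that belong to $L^r(X)$ for some $1\le r<\infty$. Some condition at infinity is needed, since square functions annihilate constants. We set $\|f\|_{H^p}=\infty$ if $f\notin H^p$, so an equivalence of norms includes a criterion for membership in $H^p$.

\subsection{One parameter case}
Let $n=1$. Denote by $E_k^\om$ the conditional expectation with respect to the cubes of side $2^k$ in $\cD(\om)$, and let $\Delta_k^\om=E_{k-1}^\om-E_k^\om$. The two dyadic square functions are
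\begin{equation}\label{defS}
S_\om f=\Big(\sum_k|\Delta_k^\om f|^2\Big)^{1/2},\qquad
\wt S_\om f=\Big(\sum_kE_k^\om|\Delta_k^\om f|^2\Big)^{1/2}.
\end{equation}
For $0<q\le\infty$ put
\[
\|f\|_{p,q}=\Big(\int_X\|S_\om f(x)\|_{L^q(\Om)}^p\,dx\Big)^{1/p}.
\]
The theorem of Treil \cite{T} says that $\|f\|_{1,2}\asymp\|f\|_{H^1}$.

We study the whole distribution of the random variable $\om\mapsto S_\om f(x)$. Let $S_t^*f(x)$, $0<t<1$, be its quantile; thus $S^*_{1/2}f(x)$ is its median.

\begin{thm}\label{t1}
Let $n=1$, $0<t<1$ and $0<q\le\infty$. Then
\begin{align*}
\|S_t^*f\|_p\asymp\|f\|_{H^p}\quad&\text{if and only if}\quad p>\frac N{N+1},\\
\|f\|_{p,q}\asymp\|f\|_{H^p}\quad&\text{if and only if}\quad p>\frac N{N+\min(1,1/q)}.
\end{align*}
\end{thm}

For example, suppose that $g\in L^1$ and that at each point $x$ the inequality $S_\om f(x)\le g(x)$ holds for one percent of the lattices. These lattices may depend on $x$ in any way. Then $f\in H^1$.

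\subsection{Multi-parameter case}
For general $n$, let $E_\bk^\om$ and $\Delta_\bk^\om$ be the tensor products of the one-parameter operators, and sum over $\bk\in\Z^n$ in \eqref{defS}. The definitions of $\|f\|_{p,q}$ and $S_t^*f$ are unchanged. The equivalence $\|f\|_{1,2}\asymp\|f\|_{H^1}$ is proved in \cite{T} in this setting too.

Put $\alpha=N(1/p-1)$. If $p<1$, let $\mu$ be the number of indices $i$ with $N_i=N$; if $p=1$, let $\mu=n$. Define
\[
\Phi_p(t)=\begin{cases}
1,&p>1,\\
\log^n(e/t),&p=1,\\
t^{-\alpha}\log^{(\mu-1)/p}(e/t),&p<1.
\end{cases}
\]
Our main result is the following.

\begin{thm}\label{t2}
Let $0<t<1$.
\begin{enumerate}
\item If $p>1-1/N$, then
\[
\|S_t^*f\|_p\le C(p,\bN)\,\Phi_p(t)\,\|f\|_{H^p}.
\]
The order of growth $\Phi_p(t)$ as $t\to0$ is attained by a single function $f\in H^p\cap C_c^\infty$.
\item If $p>N/(N+1)$, then
\[
\|f\|_{H^p}\le C(p,\bN,t)\,\|S_t^*f\|_p.
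\]
If $p\le N/(N+1)$, this fails for every $t$.
\end{enumerate}
\end{thm}

It leads to a complete list of the admissible means.

\begin{thm}\label{t3}
Let $0<p<\infty$ and $0<q\le\infty$. The estimate $\|f\|_{p,q}\le C\|f\|_{H^p}$ holds if and only if $\alpha<\min(1/p,1/q)$. The equivalence $\|f\|_{p,q}\asymp\|f\|_{H^p}$ holds if and only if $\alpha<\min(1,1/q)$.
\end{thm}

\begin{thm}\label{t4}
Let $0<p\le1$. Let $\cE$ be a rearrangement invariant Banach function space on $\Om$, and let $\varphi(t)$ be the norm in $\cE$ of the indicator of an event of probability $t$. Then
\[
\int_X\|S_\om f(x)\|_\cE^p\,dx\asymp\|f\|_{H^p}^p
\]
if and only if
\begin{equation}\label{Dini}
\sum_{l\ge0}2^{N(1-p)l}(1+l)^{\mu-1}\varphi(2^{-l})^p<\infty.
\end{equation}
In that case the best constant in the upper estimate is comparable to this sum.
\end{thm}

Thus for $H^1$ the space $\exp(L^\beta)$ is admissible precisely when $\beta<1/n$, and the best constant for $L^q$, $q\ge1$, is of order $q^n$. For $p>1$ no averaging is needed.

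\begin{thm}\label{t5}
Let $1<p<\infty$. For all $f\in L^p$ and all measurable maps $x\mapsto\om(x)$,
\[
\int_X\big(S_{\om(x)}f(x)\big)^p\,dx\asymp\|f\|_p^p,
\]
with constants depending only on $p$ and $\bN$.
\end{thm}

Theorem \ref{t1} is contained in Theorems \ref{t2} and \ref{t3}. All the theorems hold with $\wt S$ in place of $S$: we have $S_\om f\le2^{d/2}\wt S_\om f$, and we always estimate $\wt S$ from above and $S$ from below.

\subsection{Some remarks}

\begin{rem}
Averaging of dyadic Hardy norms goes back to Davis \cite{D}, who worked on the circle. His paper also treats exponents other than $1$, and we claim no novelty for $p=q$, $n=N=1$. The dual statement for BMO was proved by Garnett and Jones \cite{GJ} and, in two parameters, by Pipher and Ward \cite{PW}. After \cite{T}, the averaging theorem was extended to products of spaces of homogeneous type \cite{CLW} and to BMO spaces associated with operators \cite{CDLSY}. A different description, of $H^1$ as a sum of finitely many dyadic spaces, can be found in \cite{LPW,KLPW}.

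For $p=q$, Theorem \ref{t3} shows that the Davis inequality $\E\|S_\om f\|_p^p\le C\|f\|_{H^p}^p$ holds exactly when $p>1-1/N$.
\end{rem}

\begin{rem}
The exponent $N/(N+1)$ is familiar from the theory of Haar expansions in Hardy--Sobolev spaces; see \cite{GSU1,GSU2}. Estimates that count small cubes along the boundary of a large one appear there. They also appear in the work of Jones, Rosenblatt and Wierdl \cite{JRW} and of Krause and Zorin-Kranich \cite{KZ}, where the upper estimate of Theorem \ref{t5} for $n=1$ is essentially contained. We take from \cite{T} the method of treating one variable at a time, and from Frazier and Jawerth \cite{FJ} the technique of sequence spaces. The reduction to the places where a maximal quantity is comparable to a smaller one is modelled on \cite{FS2}.

The main new ingredient is Lemma \ref{local}. Since the favourable lattices depend on $x$, inequalities for a fixed lattice do not suffice for Theorem \ref{t2}(2). The lemma finds points at which the square function is large for nearly all lattices at once. Its proof is by compactness, so we obtain no rate for $C(p,\bN,t)$ as $t\to1$.
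\end{rem}

\begin{rem}
For $p\le1$ the analogue of Theorem \ref{t5} is false. By Theorem \ref{t3} the supremum over $\om$ is unbounded from $H^p$ to $L^p$. In the other direction, take $n=1$ and $f=\1_{[0,1)^N}\notin H^p$. At each point outside the unit cube, the square function of $f$ vanishes for one of the lattices $\cD_0$ and $\cD_0+(1,\dots,1)$; inside the cube it is bounded.
\end{rem}

\section{Proof of the upper estimate}

\subsection{Passing to positive operators}\label{s11}
Let $\psi_R$ be the wavelets of Section \ref{sA}, supported in $\kappa R$, and let $c_R\ge0$ be the sizes of the coefficients of $f$. Then $\|c\|_{\fb_p}\asymp\|f\|_{H^p}$.

Suppose first that $n=1$. Say that $Q\in\cD_0$ is \emph{cut at level $k$} if $\kappa Q$ does not lie in a single cube of $\cD(\om)$ of side $2^{k-1}$. For $m,k\in\Z$ define
\[
(T_m^\om c)_k(x)=\begin{cases}
2^m\sum_Qc_Q,&m\le0,\\[2pt]
2^{-mN}\sum_{Q\text{ cut at level }k}c_Q,&m>0.
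\end{cases}
\]
Both sums are restricted to $Q\in\cD_0$ with $\ell(Q)=2^{k-m}$ and $\operatorname{dist}(x,\kappa Q)\le2^k$. Put $(T_m^*c)_k=\sup_\om(T_m^\om c)_k$.

Up to a constant, the coefficient of $c_Q$ in $(T_m^\om c)_k(x)$ bounds $|\Delta_k^\om\psi_Q|$ on the whole cube of $\cD(\om)$ of side $2^k$ containing $x$. For $m\le0$ this is the Lipschitz estimate for $\psi_Q$. For $m>0$ it follows from $\|\psi_Q\|_1\le C|Q|$ and $\int\psi_Q=0$.

For general $n$, let $T_\bm^\om$ be the tensor product of the operators $T_{m_i}^\om$. Let $T_\bm^*$ be obtained by applying $T_{m_n}^*,\dots,T_{m_1}^*$ successively, each in its own variable. By positivity $T_\bm^\om c\le T_\bm^*c$ entrywise. Expanding $f$ in wavelets, we get
\begin{equation}\label{dom}
\wt S_\om f(x)\le C\sum_{\bm\in\Z^n}|T_\bm^\om c(x)|,
\end{equation}
where $|\cdot|$ is the $\ell^2$ norm in $\bk$.

Return to $n=1$ and let $m>0$. Cubes of side $2^{k-m}$ have two properties with respect to cutting at level $k$:
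\begin{enumerate}
\item[(C1)] each of them is cut with probability at most $C2^{-m}$;
\item[(C2)] for every $\om$, a cube of side $\ell\in[2^{k-m},C2^k]$ contains at most $C(\ell2^{m-k})^{N-1}$ cut ones.
\end{enumerate}
The first is (P2). The second holds because the cut cubes lie along a bounded number of hyperplanes. By (C2) and H\"older's inequality, for $\rho\ge1$,
\begin{equation}\label{holder}
(T_m^\om c)_k(x)\le C2^{-m(1-1/\rho)}\Big(2^{-mN}\sum_{Q\text{ cut}}c_Q^\rho\Big)^{1/\rho},
\end{equation}
with the same range of summation as before. Take $\rho=2$, integrate, and use (C1) for the second inequality below. This gives
\begin{equation}\label{L2}
\|T_m^*c\|_{L^2(\ell^2)}\le C2^{-m/2}\|c\|_{\fb_2},\qquad
\big(\E\|T_m^\om c\|_{L^2(\ell^2)}^2\big)^{1/2}\le C2^{-m}\|c\|_{\fb_2}.
\end{equation}
For $m\le0$ both bounds hold with the constant $C2^m$.

We also see from \eqref{holder}, or directly if $m\le0$, that
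\[
(T_m^*c)_k\le C2^{-|m|(1-1/\rho)}M_\rho\Big(\sum_{\ell(Q)=2^{k-m}}c_Q\1_Q\Big).
\]
If $p>1$, choose $1<\rho<\min(p,2)$ and apply the Fefferman--Stein inequality \eqref{FS} in each variable. For every $n$ we obtain
\begin{equation}\label{p>1}
\Big\|\sum_\bm|T_\bm^*c|\Big\|_p\le C\|c\|_{\fb_p},\qquad 1<p<\infty.
\end{equation}
The same proof works for $\ell^2$-valued $c_R$, with $T_\bm^*$ acting on each coordinate. Together with \eqref{dom}, this proves the upper estimates of Theorems \ref{t2}, \ref{t3} and \ref{t5} for $p>1$.

\subsection{A one-parameter lemma}
Here $n=1$ and $p\le1$. Let $Y$ be $\ell^2$ or $L^s(\Om';\ell^2)$, where $\Om'$ is a probability space. We allow $c_Q$ to be nonnegative elements of $Y$; squares and suprema are then taken pointwise. For a sequence $v=(v_j)$ in $Y$ write $|v|_Y=\|(\sum v_j^2)^{1/2}\|_Y$. Let $\|c\|_{\fb_p(Y)}$ be the $L^p$ norm of $x\mapsto|(c_Q\1_Q(x))_Q|_Y$. Finally, for $0<s\le\infty$ put
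\[
\beta_s(m)=2^{m(\alpha-1/s)}\quad(m>0),\qquad\beta_s(m)=2^m\quad(m\le0).
\]

\begin{lm}\label{one}
\textup{(a)} If $Y=\ell^2$, then
\[
\big\||T_m^*c|_Y\big\|_p\le C\beta_\infty(m)\|c\|_{\fb_p(Y)}.
\]
\textup{(b)} If $Y=L^s(\Om';\ell^2)$, where $s=2$ or $p<s\le1$, then
\[
\big\|(\E|T_m^\om c|_Y^s)^{1/s}\big\|_p\le C\beta_s(m)\|c\|_{\fb_p(Y)}.
\]
The constants do not depend on $m$ or $\Om'$.
\end{lm}

\begin{proof}
By monotone convergence we may assume that finitely many $c_Q$ are nonzero. Let $\sigma(Q)=|(c_P)_{P\supseteq Q}|_Y$. For $l\in\Z$ and each maximal cube $Q_0$ with $\sigma(Q_0)>2^l$, consider the block
\[
\{Q\subseteq Q_0:\ 2^l<\sigma(Q)\le2^{l+1}\}.
\]
Each $Q$ with $c_Q\ne0$ lies in exactly one block. The restriction of $c$ to a block satisfies $|(c_Q\1_Q(x))_Q|_Y\le2^{l+1}$ everywhere. Also $\sum_l\sum_{Q_0}2^{lp}|Q_0|\le C\|c\|_{\fb_p(Y)}^p$. The $p$-th powers of the left sides in (a) and (b) are subadditive in $c$. After rescaling, it is therefore enough to bound the left sides by $C\beta_\infty(m)$ and $C\beta_s(m)$ when
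\begin{equation}\label{atom}
c_Q=0\ \text{ unless }Q\subseteq Q_0=[0,1)^N,\qquad|(c_Q\1_Q(x))_Q|_Y\le1.
\end{equation}

The entries $(T_m^\om c)_k$ with $k\le0$ are supported in a fixed cube; we call them the \emph{local part}. The other entries vanish unless $0<k\le m$; we call them the \emph{tail}. The $k$-th entry of the tail is supported in a set of measure $C2^{kN}$ that does not depend on $\om$. By (C2), it involves at most $C2^{(m-k)(N-1)}$ cubes. It vanishes unless $Q_0$ is cut at level $k$, which has probability at most $C2^{-k}$.

(a) The local part is handled by \eqref{L2} and H\"older's inequality. By \eqref{atom}, the sum of $\|c_Q\|_Y^2$ over all cubes of side $2^{k-m}$ is at most $2^{(m-k)N}$. The Cauchy--Schwarz inequality in each coordinate of $Y$ therefore gives
\[
\|(T_m^*c)_k(x)\|_Y\le C2^{-mN}2^{(m-k)(N-1/2)}.
\]
So the tail contributes to the $p$-th power of the norm at most
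\[
C2^{mp\alpha}\sum_{0<k\le m}2^{-(m-k)(N-Np+p/2)}\le C2^{mp\alpha}.
\]

(b) Let $\bar s=\min(s,1)$. The functional $\|\cdot\|_Y^{\bar s}$ is subadditive and $\|c_Q\|_Y\le1$. Hence the tail contributes to the $p$-th power at most
\begin{equation}\label{tail}
C\sum_{0<k\le m}2^{kN}\big(2^{-mN}2^{-k/s}2^{(m-k)(N-1)/\bar s}\big)^p
=C\beta_s(m)^p\sum_{0<k\le m}2^{-(m-k)\delta},
\end{equation}
where $\delta=N-p/s-(N-1)p/\bar s>0$. This is the required bound. If $s=2$, the local part is again handled by \eqref{L2}.

It remains to treat the local part when $p<s\le1$. Run the argument so far with $s$ in place of $p$ and with $Y=\ell^2$. Now $\delta=0$, so the last sum in \eqref{tail} equals $m$. The local part is controlled by \eqref{L2}, since $-1\le N(1/s-1)-1/s$. Thus for all $\ell^2$-valued sequences and $m>0$,
\[
\E\int|T_m^\om c|_{\ell^2}^s\,dx\le Cm2^{m(N(1-s)-1)}\|c\|_{\fb_s(\ell^2)}^s.
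\]
For $m\le0$ the constant is $C2^{ms}$. Integrating over $\Om'$, we may replace $\ell^2$ here by $Y=L^s(\Om';\ell^2)$. By H\"older's inequality, the norm of the local part of a sequence \eqref{atom} is then at most $Cm^{1/s}2^{m(N(1/s-1)-1/s)}$ for $m>0$, and at most $C2^m$ for $m\le0$. Since $N(1/s-1)<\alpha$, this is at most $C\beta_s(m)$.
\end{proof}

\subsection{Proof of the estimate in Theorem \ref{t2}(1)}
Let $1-1/N<p\le1$, so that $\alpha<1/p$. If $p=1$, take $s=2$. Otherwise take $s\in(p,1]$ with $\alpha<1/s$.

Fix $x_2,\dots,x_n$ and apply Lemma \ref{one}(b) in $x_1$. Here $\Om'$ carries the random lattices of the other factors, and $\ell^2$ is indexed by $k_2,\dots,k_n$. Integrate in $x_2,\dots,x_n$ and repeat in the variable $x_2$, including the cubes $Q_1\ni x_1$ in the index set of $\ell^2$. Continue through all the variables, and do the same with Lemma \ref{one}(a). Writing $\bm=\bm^+-\bm^-$ for the positive and negative parts, we obtain
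\begin{align*}
\int_X|T_\bm^*c|^p&\le C2^{(1-p)\bN\cdot\bm^+-p|\bm^-|}\|c\|_{\fb_p}^p,\\
\int_X(\E|T_\bm^\om c|^s)^{p/s}&\le C2^{-p|\bm^+|/s}\,2^{(1-p)\bN\cdot\bm^+-p|\bm^-|}\|c\|_{\fb_p}^p.
\end{align*}
Put
\begin{equation}\label{lambda}
\lambda_l=\sum_{\bm\ge0,\ |\bm|=l}2^{(1-p)\bN\cdot\bm}\asymp2^{p\alpha l}(1+l)^{\mu-1}.
\end{equation}
Then $\sum_{l\le L}\lambda_l\asymp\Phi_p(2^{-L})^p$. Choose $L$ with $2^{-L}\le t<2^{1-L}$. By \eqref{dom} and Chebyshev's inequality,
\[
(\wt S_t^*f)^p\le C\sum_{|\bm^+|\le L}|T_\bm^*c|^p+C2^{Lp/s}\sum_{|\bm^+|>L}(\E|T_\bm^\om c|^s)^{p/s}.
\]
Since $\alpha<1/s$, integration gives
\[
\|\wt S_t^*f\|_p^p\le C\Big(\sum_{l\le L}\lambda_l+\sum_{l>L}2^{(L-l)p/s}\lambda_l\Big)\|c\|_{\fb_p}^p\le C\Phi_p(t)^p\|f\|_{H^p}^p.
\]
\qed

\section{Proof of the lower estimate}

In this section $p>N/(N+1)$. Fix $0<\rho<\min(p,1)$ and $\gamma$ such that
\[
N(1/\rho-1)<\gamma<1.
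\]

\subsection{Martingale differences as functions of the corner}
For $f\in L^1_{\rm loc}$ and $u\in X$, let $G_\bk f(u)\in\C^{\{0,1\}^d}$ list the values that the martingale difference of $f$ on $u+R_\bk$ takes on the children. Thus $G_\bk f(u)$ is obtained by applying an orthogonal projection $\Pi$ to the vector of averages of $f$ over the children. Here $\Pi=\Pi_1\otimes\dots\otimes\Pi_n$, and $\Pi_i$ subtracts the mean over the labels in $\{0,1\}^{N_i}$. We have
\begin{equation}\label{DG}
\Delta_\bk^\om f(y)=G_\bk f(u)_\iota,
\end{equation}
where $u+R_\bk\in\cD(\om)$ and $y$ lies in its child with label $\iota$.

The regularity of $G_\bk f$ is controlled by the finer scales. Given $z\in X$ and $r>0$, put
\[
B_\bj=\{u:|u_i-z_i|_\infty<r-2^{j_i+2}\text{ for all }i\},\qquad\nu_\bj=\int_{B_\bj}|G_\bj f|.
\]
Let $V_\bk(\theta)=\{h\in X:|h_i|_\infty\le\theta2^{k_i}\text{ for all }i\}$, and let $\mathbf e_i$ be the unit vectors of $\Z^n$.

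\begin{lm}\label{reg}
We have $\nu_\bk\le C\nu_{\bk-1}$. If $0<\theta\le1/4$ and $h\in V_\bk(\theta)$, then
\begin{equation}\label{mod}
\int_{B_\bk}|G_\bk f(u+h)-G_\bk f(u)|\,du\le C\sum_{i=1}^n\sum_{l\ge0}\min(2^{-l},\theta)\,\nu_{\bk-1-l\mathbf e_i}.
\end{equation}
The constants depend only on $\bN$.
\end{lm}

\begin{proof}
We first work in one factor. Let $\tau_vf=f(\cdot+v)$, let $A_jf(u)$ be the average of $f$ over the cube of side $2^j$ with corner $u$, and let $e$ denote a coordinate vector. The components of $G_j$ satisfy
\[
G_{j,0}=A_{j-1}-A_j,\qquad G_{j,e}-G_{j,0}=D_{j-1,e},\quad\text{where }D_{j,e}=(\tau_{2^je}-I)A_j.
\]
The letter $U$ will stand for any matrix whose entries are linear combinations of translations by vectors of length at most $2^k$, with coefficients of bounded $\ell^1$ norm.

Each component of $G_k$ is an average of differences between the means over two children. Passing between these children along coordinate directions, we write it in terms of translates of the $D_{k-1,e}$. Next, $D_{k-1,e}$ is an average of translates of $(\tau_{2^{k-2}e}+I)D_{k-2,e}$. Hence
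\begin{equation}\label{ref1}
G_k=UG_{k-1}.
\end{equation}
Now let $l\le k-2$. Write $A_{k-2}$ as an average of translates of $A_l$ and telescope in the direction $e$. With $P$ an average of translations orthogonal to $e$, this gives
\begin{align*}
(\tau_{2^le}-I)A_{k-2}&=2^{l-k+2}P(\tau_{2^{k-2}e}-I)A_l\\
&=2^{l-k+2}P\Big(D_{k-2,e}+(\tau_{2^{k-2}e}-I)\sum_{l<j\le k-2}G_{j,0}\Big).
\end{align*}
The components of $G_k$ are combinations of translates of $A_{k-2}$ by vectors of length at most $3\cdot2^{k-2}$. Therefore
\[
(\tau_{2^le}-I)G_k=2^{l-k}\sum_{l<j<k}UG_j.
\]
If $|h|_\infty\le\theta2^k$, expand the coordinates of $h$ in binary and telescope. This is legitimate because $G_kf$ is continuous. It expresses $(\tau_h-I)G_k$ through translates of the $G_j$, $j<k$, where the coefficients attached to $G_j$ have $\ell^1$ norm at most $C\min(2^{j-k},\theta)$.

In the product, move one variable at a time. Use the last representation in that variable and \eqref{ref1} in all the others. Every resulting scale satisfies $\bj\le\bk-1$, and every translation has length at most $2^{k_i+1}$ in $X_i$. Such a translation maps $B_\bk$ into $B_\bj$, and \eqref{mod} follows. Using \eqref{ref1} in all variables gives $\nu_\bk\le C\nu_{\bk-1}$.
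\end{proof}

\subsection{Reduction to a local statement}
For $R\in\cD_0$ of scale $\bk$, define
\[
a_R=\frac1{|R|}\int_R|G_\bk f|,\qquad
(\cA a)_R=\sum_{\bj\le\bk-1}2^{-\gamma|\bk-\bj|}\sum_{\substack{P\in\cD_0,\ P\subset41R\\P\text{ of scale }\bj}}\frac{|P|}{|R|}\,a_P.
\]
For this sequence $a$, the inner sum equals $|R|^{-1}\int_{41R}|G_\bj f|$.

The positive linear operator $\cA$ is bounded on $\fb_p$. Indeed, since $\sum a_P\le(\sum a_P^\rho)^{1/\rho}$, for every $x\in R$ the inner sum is at most
\[
C2^{N(1/\rho-1)|\bk-\bj|}M_\rho\Big(\sum_{P\text{ of scale }\bj}a_P\1_P\Big)(x).
\]
It remains to apply \eqref{FS} and sum over $\bk-\bj$.

\begin{lm}\label{test}
Let $\zeta\in C^n(X)$ be supported in a cube of side $1/4$ inside $[-10,10]^d$, and suppose that $\int_{X_i}\zeta\,dx_i=0$ for each $i$. Then, with $R_0=[0,1)^d$,
\[
|\langle f,\zeta\rangle|\le C\|\zeta\|_{C^n}(\cA a)_{R_0}.
\]
\end{lm}

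\begin{proof}
For all $v$ in a certain open cube of side $1/4$, the support of $\zeta$ lies in $v+[0,1/2)^d$. By the cancellation, $\zeta$ is the sum of its martingale differences over the dyadic subrectangles $P$ of $v+[0,1/2)^d$. A difference of scale $\bj$ is bounded by $C2^{-|\bj|}\|\zeta\|_{C^n}$, so the series converges uniformly. If $u_P$ is the corner of $P$, then
\[
|\langle f,\zeta\rangle|\le C\|\zeta\|_{C^n}\sum_{\bj\le-1}2^{-|\bj|}\sum_{P\text{ of scale }\bj}|P|\,|G_\bj f(u_P)|.
\]
The average of the inner sum over $v$ is at most $C\int_{41R_0}|G_\bj f|$.
\end{proof}

Apply this lemma, rescaled, to a wavelet. It gives $c_R\le C(\cA a)_{\hat R}$, where $\hat R\in\cD_0$ contains $R$ and has all sides larger by a fixed power of $2$ exceeding $4\kappa$. Consequently
\begin{equation}\label{Ha}
\|f\|_{H^p}\le C\|a\|_{\fb_p}.
\end{equation}

\begin{lm}\label{local}
For any $\e,\eta>0$ there is a positive integer $L$ with the following property. Suppose that $f\in L^1_{\rm loc}$, that $R\in\cD_0$ has scale $\bk$, and that $a_R>\eta(\cA a)_R$. Then there is a rectangle $R'\subset7R$ of scale $\bk-L$ such that
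\[
\bP\Big(\max_{\bk-L\le\bj\le\bk}|\Delta_\bj^\om f(y)|>2^{-L}a_R\Big)>1-\e\qquad\text{for all }y\in R'.
\]
\end{lm}

\begin{proof}[Proof of the estimate in Theorem \ref{t2}(2), assuming Lemma \ref{local}]
Let $\eta$ be small. Put $b_R=a_R$ if $a_R>\eta(\cA a)_R$, and $b_R=0$ otherwise. Then $a\le b+\eta\cA a$, so
\[
a\le\sum_{l<J}(\eta\cA)^lb+(\eta\cA)^Ja.
\]
The last term tends to zero entrywise as $J\to\infty$. To see this, note that each application of $\cA$ decreases all the scales. Hence $(\cA^Ja)_R$ depends only on the restriction of $f$ to $100R$, and we may suppose that $f\in L^1$. Then $\sup_\bj\sum_{P\text{ of scale }\bj}|P|a_P$ is finite, and $\cA$ multiplies this supremum by at most a constant $C_1(\gamma,\bN)$. It suffices to take $\eta<1/C_1$.

Taking $\eta$ small also in terms of the norm of $\cA$ on $\fb_p$, we conclude that
\begin{equation}\label{ab}
\|a\|_{\fb_p}\le C\|b\|_{\fb_p}.
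\end{equation}
We have not assumed that the left side is finite.

Use Lemma \ref{local} with $\e=(1-t)/2$. The event $Z_y=\{S_\om f(y)\le S_t^*f(y)\}$ has probability at least $2\e$. So if $b_R\ne0$ and $y\in R'$, then
\[
\e4^{-L}b_R^2\le\E\Big[\1_{Z_y}\sum_{\bk-L\le\bj\le\bk}|\Delta_\bj^\om f(y)|^2\Big].
\]
For given $y$ and $\bj$, at most $7^d(L+1)^n$ rectangles $R$ occur. Summing over them, we get
\[
\sum_Rb_R^2\1_{R'}(y)\le C\,\E\big[\1_{Z_y}S_\om f(y)^2\big]\le C\,S_t^*f(y)^2.
\]
Since $\1_R\le CM_\rho\1_{R'}$, inequality \eqref{FS} gives $\|b\|_{\fb_p}\le C\|S_t^*f\|_p$. Combine this with \eqref{Ha} and \eqref{ab}.
\end{proof}

\subsection{Proof of Lemma \ref{local}}
By (P1) we may take $R=R_0$, and we may normalize $a_{R_0}=1$. Suppose that for every $L$ there is a counterexample $f_L$. Then
\[
\int_{41R_0}|G_\bj f_L|\le\eta^{-1}2^{\gamma|\bj|}\qquad(\bj\le-1).
\]

\subsubsection*{Step 1: passage to a limit}
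Let $O=(-10,10)^d$. Apply Lemma \ref{reg} with $z=0$ and $r=20$. Since $\gamma<1$, for each $\bj\le0$ the functions $G_\bj f_L$ are bounded and equicontinuous under translation in $L^1((-16,16)^d)$. By the Kolmogorov--Riesz theorem, along a subsequence $G_\bj f_L\to g_\bj$ in $L^1(O)$ for all $\bj\le0$. Moreover
\begin{equation}\label{growth}
\int_{R_0}|g_0|=1,\qquad\int_O|g_\bj|\le C(\eta)2^{\gamma|\bj|}.
\end{equation}
The second bound also holds for $G_\bj f_L$, uniformly in $L$. By dominated convergence of the series, \eqref{mod} holds for the family $(g_\bj)$ whenever the $r$-neighbourhood of $z$ lies in $O$.

By Lemma \ref{test} and a partition of unity, the mixed gradients $\nabla_1\cdots\nabla_nf_L$ are uniformly bounded functionals on $C_c^\infty(O)$ in the $C^{2n}$ norm. We may therefore assume that they converge to a vector-valued distribution $F$ on $O$. Let $K$ be its support.

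Define random variables $\delta_\bj(y)$ by \eqref{DG}, with $g_\bj$ in place of $G_\bj f$. By (P1), for \emph{every} $y\in(-3,3)^d$ they are defined almost surely, and
\begin{equation}\label{conv}
\E|\Delta_\bj^\om f_L(y)-\delta_\bj(y)|\to0.
\end{equation}

\subsubsection*{Step 2: two properties of $K$}
We claim the following, with $c_1=c_1(\bN)>0$.
\begin{enumerate}
\item[(i)] If, for some $J$, all $g_\bj$ with $\bj\le-J$ vanish a.e.\ in one neighbourhood of $z\in O$, then $z\notin K$.
\item[(ii)] For a.e.\ $u\in(-9,9)^d$ with $g_\bj(u)\ne0$, there is a child of $u+R_\bj$ whose closure meets $K$ and whose label $\iota$ satisfies $|g_\bj(u)_\iota|\ge c_1|g_\bj(u)|$.
\end{enumerate}

In one factor, $2^{1-j}(G_{j,e}-G_{j,0})f$ is the convolution of $\partial_ef$ with a probability density supported within distance $2^j$ of the origin. Take tensor products, let $L\to\infty$, and then let all $j_i\to-\infty$. This proves (i).

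For (ii), consider in one factor a cube with centre $w$ and a child $Q$ of it. For smooth $f$,
\[
\frac1{|Q|}\int_Qf-f(w)=\frac1{|Q|}\int_Q\int_0^1\nabla f(w+s(x-w))\cdot(x-w)\,ds\,dx.
\]
Since $w\in\overline Q$, the right side is the integral of $\nabla f$ against a measure supported in $\overline Q$. The projection $\Pi_i$ annihilates the term $f(w)$, which is the same for all children. Taking tensor products and passing to the limit in distributions, we get $g_\bj=\Pi v$ on $(-9,9)^d$. Here each $v_\iota$ is a convolution of $F$ with a compactly supported measure. It vanishes on the open set of those $u$ for which the closed child $\iota$ of $u+R_\bj$ misses $K$.

Let $\Sigma(u)$ be the set of labels of the closed children that meet $K$. For each set $\Sigma$ of labels, the set $\{u:\Sigma(u)\subset\Sigma\}$ is open, and a.e.\ on it $g_\bj(u)\in\Pi(\C^\Sigma)$. There are finitely many $\Sigma$, so $g_\bj(u)\in\Pi(\C^{\Sigma(u)})$ a.e.

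Finally, if $\xi\in\C^\Sigma$ and $\Pi\xi$ vanishes on $\Sigma$, then $|\Pi\xi|^2=\langle\Pi\xi,\xi\rangle=0$. So the largest modulus of the coordinates in $\Sigma$ is a norm on $\Pi(\C^\Sigma)$. This gives (ii).

By (ii) and \eqref{growth}, the set $K'=K\cap(-3,3)^d$ is not empty.

\subsubsection*{Step 3: a fixed probability at arbitrarily small scales}
We show that there is $c_0>0$ with the following property. For every $z\in K'$, every sufficiently small $r>0$ and every $J$, there are $\bk\le-J$ and $y\in K'$ such that
\begin{equation}\label{chance}
|y-z|_\infty<r,\qquad\bP(\delta_\bk(y)\ne0)\ge c_0.
\end{equation}

Take $r$ so small that the $r$-neighbourhood of $z$ lies in $(-3,3)^d$, and increase $J$ so that $2^{3-J}<r$. Put $\nu_\bj=\int_{B_\bj}|g_\bj|$ and $\gamma'=(1+\gamma)/2$. By (i), the numbers $2^{-\gamma'|\bj|}\nu_\bj$, $\bj\le-J$, are not all zero. By \eqref{growth}, they tend to zero as $|\bj|\to\infty$. Let the largest of them occur at $\bk$. Then $\nu_\bk>0$ and $\nu_\bj\le2^{\gamma'|\bk-\bj|}\nu_\bk$ for $\bj\le\bk$. With $V=V_\bk(\theta)$, inequality \eqref{mod} gives
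\[
\int_{B_\bk}\frac1{|V|}\int_V|g_\bk(u+h)-g_\bk(u)|\,dh\,du\le C_2\theta^{1-\gamma'}\int_{B_\bk}|g_\bk|,
\]
where $C_2=C_2(\gamma,\bN)$. Fix $\theta\le1/4$ with $C_2\theta^{1-\gamma'}<2^{-d-1}c_1$. For a set of $u\in B_\bk$ of positive measure,
\begin{equation}\label{osc}
\frac1{|V|}\int_V|g_\bk(u+h)-g_\bk(u)|\,dh<2^{-d-1}c_1|g_\bk(u)|.
\end{equation}
Choose such a $u$ for which (ii) holds. Let $\iota$ be the label given by (ii), and let $y\in K$ lie in the closure of that child. Then $|y-z|_\infty<r$, so $y\in K'$.

The child with label $\iota$ of $u+h+R_\bk$ contains $y$ for a proportion at least $2^{-d}$ of the vectors $h\in V$. By \eqref{osc}, $g_\bk(u+h)_\iota=0$ for a proportion at most $2^{-d-1}$. Hence, by (P1),
\[
\bP(\delta_\bk(y)\ne0)\ge2^{-d-1}|V|/|R_\bk|=\theta^d/2=:c_0.
\]

\subsubsection*{Step 4: probability close to one}
For a finite set $\cJ$ of scales $\le0$, let $Z_\cJ(y)$ be the event that $\delta_\bj(y)\ne0$ for some $\bj\in\cJ$. By (P2),
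\begin{equation}\label{lip}
\bP\big(Z_\cJ(y)\,\triangle\,Z_\cJ(z)\big)\le C_\cJ|y-z|_\infty.
\end{equation}
Let $\pi$ be the supremum of $\bP(Z_\cJ(z))$ over all $\cJ$ and $z\in K'$. We claim that $\pi=1$.

Given $\tau>0$, choose $Z=Z_\cJ(z)$ with $\bP(Z)>\pi-\tau$. Choose a small $r$ with $C_\cJ r<\tau$, and take $J$ from (P3). Let $y,\bk$ be as in \eqref{chance} and put $Z'=\{\delta_\bk(y)\ne0\}$. By \eqref{lip} and (P3),
\begin{align*}
\pi\ge\bP(Z_{\cJ\cup\{\bk\}}(y))&\ge\bP(Z\cup Z')-\tau\\
&\ge\bP(Z)+(1-\bP(Z))c_0-2\tau\ge\pi+(1-\pi)c_0-3\tau.
\end{align*}
Since $\tau$ is arbitrary, $\pi=1$.

\subsubsection*{Step 5: the contradiction}
By Step 4, there are $y\in K'$, a finite set $\cJ$ and $\sigma>0$ such that $\max_{\bj\in\cJ}|\delta_\bj(y)|>2\sigma$ with probability greater than $1-\e/3$. By \eqref{conv}, for large $L$ in our subsequence,
\[
\bP\Big(\max_{\bj\in\cJ}|\Delta_\bj^\om f_L(y)|>\sigma\Big)>1-2\e/3.
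\]
Let $R'\in\cD_0$ be the rectangle of scale $-L$ containing $y$; it lies in $7R_0$. For $y'\in R'$, property (P2) shows that, with probability at least $1-C_\cJ2^{-L}$, we have $\Delta_\bj^\om f_L(y')=\Delta_\bj^\om f_L(y)$ for all $\bj\in\cJ$. For large $L$ we have $C_\cJ2^{-L}<\e/3$, $2^{-L}<\sigma$, and $\bj\ge-L$ for all $\bj\in\cJ$. So $f_L$ satisfies the conclusion of the lemma, contrary to its choice. \qed

\section{Sharpness and proofs of the remaining theorems}

\subsection{Three examples}
The quantities $S_\om f$, $\wt S_\om f$, $\|f\|_{p,q}$ and $\|f\|_{H^p}$ factor over tensor products. We describe each example in one factor $\R^N$, whose points we write as $(x_1,x')$.

\subsubsection{One bump}\label{ex1}
Let $\phi(x)=\Theta'(x_1)b(x')$, where $b\in C_c^\infty((0,1)^{N-1})$ has integral $1$, and $0\ne\Theta\in C_c^\infty(0,1)$ has so many vanishing moments that $\phi\in H^p$. Choose an interval $I$ on which $|\Theta|\ge c>0$. For $k\ge3$ let
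\[
W_k=2^k\big([\tfrac58,\tfrac34]\times[0,\tfrac14]^{N-1}\big).
\]
If $x\in W_k$, then with probability $c2^{-k}$ the cube of side $2^k$ containing $x$ has its corner $u$ in $I\times[-2^{k-1},0]^{N-1}$. In that case the integral of $\phi$ over the cube is $-\Theta(u_1)$, while the child containing $x$ misses the support of $\phi$. So $|\Delta_k^\om\phi(x)|\ge c2^{-kN}$.

Let $f$ be the tensor product of such functions. On the disjoint sets $W_\bk=\prod_iW_{k_i}$, $\bk\ge3$, which have measure $c2^{\bN\cdot\bk}$, we get
\begin{equation}\label{bump}
\bP\big(S_\om f(x)\ge c2^{-\bN\cdot\bk}\big)\ge c2^{-|\bk|}.
\end{equation}
For $p\le1$ and small $t$ it follows, by \eqref{lambda}, that
\[
\|S_t^*f\|_p^p\ge c\sum_{\bk\ge3,\ c2^{-|\bk|}>t}2^{(1-p)\bN\cdot\bk}\ge c\,\Phi_p(t)^p.
\]
For $p>1$ a single term of the sum suffices. This completes Theorem \ref{t2}(1).

\subsubsection{A row of bumps}\label{ex2}
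Let $p\le1-1/N$, so $N\ge2$. With the same $\phi$, put
\[
\phi_L(x)=\sum_{0\le j<3L}\phi(x_1-3j,x'),\qquad\Psi(x_1)=\sum_{j\in\Z}\Theta(x_1-3j).
\]
Then $\|\phi_L\|_{H^p}^p\le CL$. Let $8\le2^k\le L$ and $x\in[3L,6L]\times[\frac582^k,\frac342^k]^{N-1}$. With probability at least $c$, the cube of side $2^k$ containing $x$ has its corner $u$ in $(I+3\Z)\times[-2^{k-3},0]^{N-1}$. Then the child containing $x$ misses the support of $\phi_L$, and the integral over the cube is $\Psi(u_1+2^k)-\Psi(u_1)$. The first term is zero because $3\nmid2^k$. So $|\Delta_k^\om\phi_L(x)|\ge c2^{-kN}$, and for every $q>0$
\[
\|\phi_L\|_{p,q}^p\ge cL\sum_{8\le2^k\le L}2^{k(N-1-Np)}\ge cL\log L.
\]

\subsubsection{A dipole}\label{ex3}
Now let $\phi\in C_c^\infty((0,1)^N)$ satisfy $\int\phi=0$ and $\int x_1\phi\ne0$. By the moment condition for Hardy spaces \cite[Ch.~III]{St}, $\phi\notin H^p$ for $p\le N/(N+1)$. Summing over the scales gives $\wt S_\om\phi(x)\le C(1+|x|)^{-N}$. For large $|x|$, this square function vanishes if the support of $\phi$ lies in one cube of $\cD(\om)$ of side at most $|x|_\infty/4$. So, by (P2), the tensor product $f$ of such functions satisfies
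\[
\wt S_\om f(x)\le C\prod_i(1+|x_i|)^{-N_i},\qquad\bP(\wt S_\om f(x)\ne0)\le C\prod_i(1+|x_i|)^{-1},
\]
where now $x_i\in X_i$. Hence $\wt S_t^*f$ is bounded and compactly supported, although $f\notin H^p$ for $p\le N/(N+1)$. This completes Theorem \ref{t2}(2). Note also that $\|f\|_{p,q}<\infty$ if $\alpha<1/q$.

\subsection{Proof of Theorem \ref{t3}}
The upper estimate for $p>1$ was proved in Section \ref{s11}. Let $p\le1$ and $\alpha<\min(1/p,1/q)$. Since $\|f\|_{p,q}$ increases with $q$, we may assume that $q\ge p$. Then every random variable $\xi\ge0$ satisfies
\[
\|\xi\|_q^p\le C\sum_{l\ge1}2^{-lp/q}\xi^*(2^{-l})^p.
\]
The series $\sum2^{-lp/q}\Phi_p(2^{-l})^p$ converges, so Theorem \ref{t2}(1) gives the upper estimate.

If $\alpha\ge1/q$, then $\|f\|_{p,q}=\infty$ for the function in \eqref{bump}. If $\alpha\ge1/p$, use the example of Section \ref{ex2} in a factor of dimension $N$, and fixed bumps in the other factors. In both cases the upper estimate fails.

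If $\alpha<1$, the lower estimate follows from Theorem \ref{t2}(2) and the inequality $\xi^*(1/2)\le2^{1/q}\|\xi\|_q$. If $1\le\alpha<1/q$, it fails by Section \ref{ex3}. This covers all cases. \qed

\subsection{Proof of Theorem \ref{t4}}
The function $\varphi$ is nondecreasing and $\varphi(t)/t$ is nonincreasing \cite[Ch.~2]{BS}. Put $\varphi_l=\varphi(2^{-l})$. By \eqref{lambda}, the sum in \eqref{Dini} is comparable to $\sum\lambda_l\varphi_l^p$. For the function in \eqref{bump} we have $\int\|S_\om f\|_\cE^p\ge c\sum\lambda_l\varphi_l^p$. This proves necessity and the lower bound for the best constant.

Assume \eqref{Dini}. Then $\varphi_l\to0$, and $\varphi_l\ge2^{-l}\varphi_0$ forces $\alpha<1$. So the lower estimate follows from Theorem \ref{t2}(2) and the inequality $\varphi_1\xi^*(1/2)\le\|\xi\|_\cE$. For the upper estimate, the triangle inequality gives
\[
\|\xi\|_\cE\le\int_0^\infty\varphi(\bP(\xi>s))\,ds\le\sum_{l\ge0}(\varphi_l-\varphi_{l+1})\,\xi^*(2^{-l-1}).
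\]
By Theorem \ref{t2}(1),
\[
\int_X\|\wt S_\om f\|_\cE^p\le C\|f\|_{H^p}^p\sum_{l\ge0}(\varphi_l-\varphi_{l+1})^p\sum_{j\le l}\lambda_j.
\]
If $p=1$, the double sum equals $\sum\lambda_j\varphi_j$. If $p<1$, then $\sum_{j\le l}\lambda_j\le C\lambda_l$, and the double sum is at most $C\sum\lambda_l\varphi_l^p$. \qed

\subsection{Proof of Theorem \ref{t5}}
Only the lower estimate remains. In one factor put $e_k^\om=E_k^\om-E_k^0$. As in Section \ref{s11}, $|e_k^\om\psi_Q(x)|$ is bounded by a constant times the coefficient of $c_Q$ in $(T_m^\om c+T_m^0c)_k(x)$. Let $I$ be a nonempty set of factors. The $\ell^2$-valued forms of \eqref{p>1} and \eqref{wav}, applied in the variables from $I$, give
\begin{equation}\label{err}
\Big\|\Big(\sum_j\sum_{\bk\in\Z^I}\sup_\om\Big|\prod_{i\in I}e_{k_i}^\om h_j\Big|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p.
\end{equation}

We group the scales into blocks of length $L$. In one factor put
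\[
\Gamma_k^\om=E_{k-L}^\om-E_k^\om=\Gamma_k^0+e_{k-L}^\om-e_k^\om,
\]
and let $\Gamma_\bk^\om$ be the tensor product. For $\br\in\{1,\dots,L\}^n$, the Cauchy--Schwarz inequality gives $\sum_{\bk\in\br+L\Z^n}|\Gamma_\bk^\om f|^2\le L^n(S_\om f)^2$. Expanding the tensor product, we get, for every $\om$ and a.e.\ $x$ (with an exceptional set independent of $\om$),
\begin{equation}\label{block}
\Big(\sum_{\bk\in\br+L\Z^n}|\Gamma_\bk^0f|^2\Big)^{1/2}\le L^{n/2}S_\om f+2^n\sum_{I\ne\emptyset}F_{I,\br},
\end{equation}
where
\[
F_{I,\br}^2=\sum_{\bk\in\br+L\Z^n}\sup_\om\Big|\prod_{i\in I}e_{k_i}^\om\prod_{i\notin I}\Gamma_{k_i}^0f\Big|^2.
\]
By Burkholder's square function theorem \cite{B}, the $L^p$ norm of the left side of \eqref{block} is comparable to $\|f\|_p$, uniformly in $L$ and $\br$. The same holds when the differences are taken in only some of the variables.

Fix the $r_i$ with $i\notin I$, and let $\sum'$ denote summation over the remaining entries of $\br$. By \eqref{err} and Burkholder's theorem, $\|(\sum'F_{I,\br}^2)^{1/2}\|_p\le C\|f\|_p$. Use Jensen's inequality if $p\le2$, and $\ell^2\subset\ell^p$ if $p\ge2$. It follows that the average of $\|F_{I,\br}\|_p^p$ over all $\br$ is at most $CL^{-\min(1,p/2)}\|f\|_p^p$.

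Now put $\om=\om(x)$ in \eqref{block}, raise to the power $p$, integrate, and average over $\br$:
\[
\|f\|_p^p\le CL^{np/2}\int_X\big(S_{\om(x)}f(x)\big)^p\,dx+CL^{-\min(1,p/2)}\|f\|_p^p.
\]
For large $L$ the last term can be absorbed into the left side. \qed

\section{Appendix: standard facts about $H^p$}\label{sA}

\subsection{Hardy spaces and wavelets}
As in \cite{CF,T}, $\|f\|_{H^p}$ is the $L^p$ quasi-norm of the $n$-parameter Lusin area integral of $f$. For $p>1$ it is comparable to $\|f\|_p$.

In each factor fix a compactly supported Daubechies wavelet basis, of class at least $C^n$, with enough smoothness and vanishing moments for the given $p$. We normalize the wavelets in $L^\infty$: $\psi_Q(x)=\psi((x-u_Q)/\ell(Q))$, where $u_Q$ is the corner of $Q$ and $\psi$ runs over a finite family. They are supported in $\kappa Q$ for a fixed $\kappa\ge1$. For $R\in\cD_0$, let $\psi_R$ denote the tensor products, and let $c_R$ be the maximum of $|R|^{-1}|\langle f,\psi_R\rangle|$ over the finite family. Then
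\begin{equation}\label{wav}
\|f\|_{H^p}\asymp\|c\|_{\fb_p}.
\end{equation}
For $n=1$ see \cite{FS2,M,GM}. Both sides are $L^p$ norms of linear operators with values in Hilbert spaces. So applying \eqref{wav} to Gaussian linear combinations of functions, and averaging, extends it to Hilbert-space-valued $f$. The case of general $n$ follows by changing one variable at a time, as in \cite[Section 2]{T}. Burkholder's theorem passes to several variables in the same way.

We also used that $\langle f,h\rangle$ can be computed from the wavelet expansion of $f$ when $h$ is the indicator of a rectangle. Indeed, the partial sums of the expansion of $h$ over the scales $-J\le\bj\le J$ are finite sums. They converge to $h$ boundedly, almost everywhere, and in $L^s$ for all $1<s<\infty$. This suffices for $f\in L^r$, $1\le r<\infty$.

\subsection{The Fefferman--Stein inequality}
If $0<\rho<\min(p,2)$, then
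\begin{equation}\label{FS}
\Big\|\Big(\sum_j(M_\rho h_j)^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p.
\end{equation}
For $n=1$ this is \cite{FS1}. In general, $M$ is dominated by the composition of the maximal operators in the separate factors.

\begin{thebibliography}{99}

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of operators}, Academic Press, 1988.

\bibitem{B} D.~L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{CF} S.-Y.~A. Chang and R.~Fefferman, \emph{Some recent developments in Fourier analysis and $H^p$-theory on product domains}, Bull. Amer. Math. Soc. \textbf{12} (1985), 1--43.

\bibitem{CDLSY} P.~Chen, X.~T. Duong, J.~Li, L.~Song and L.~Yan, \emph{The Garnett--Jones theorem on BMO spaces associated with operators and applications}, arXiv:2304.08606.

\bibitem{CLW} P.~Chen, J.~Li and L.~A. Ward, \emph{BMO from dyadic BMO via expectations on product spaces of homogeneous type}, J. Funct. Anal. \textbf{265} (2013), 2420--2451.

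\bibitem{D} B.~Davis, \emph{Hardy spaces and rearrangements}, Trans. Amer. Math. Soc. \textbf{261} (1980), 211--233.

\bibitem{FS1} C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{FS2} C.~Fefferman and E.~M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{GM} J.~Garc\'{\i}a-Cuerva and J.~M. Martell, \emph{Wavelet characterization of weighted spaces}, J. Geom. Anal. \textbf{11} (2001), 241--264.

\bibitem{GJ} J.~B. Garnett and P.~W. Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. \textbf{99} (1982), 351--371.

\bibitem{GSU1} G.~Garrig\'os, A.~Seeger and T.~Ullrich, \emph{The Haar system as a Schauder basis in spaces of Hardy--Sobolev type}, arXiv:1609.08225.

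\bibitem{GSU2} G.~Garrig\'os, A.~Seeger and T.~Ullrich, \emph{Haar frame characterizations of Besov--Sobolev spaces and optimal embeddings into their dyadic counterparts}, arXiv:2209.02630.

\bibitem{JRW} R.~L. Jones, J.~M. Rosenblatt and M.~Wierdl, \emph{Oscillation in ergodic theory: higher dimensional results}, Israel J. Math. \textbf{135} (2003), 1--27.

\bibitem{KLPW} A.~Kairema, J.~Li, M.~C. Pereyra and L.~A. Ward, \emph{Haar bases on quasi-metric measure spaces, and dyadic structure theorems for function spaces on product spaces of homogeneous type}, arXiv:1509.03761.

\bibitem{KZ} B.~Krause and P.~Zorin-Kranich, \emph{Weighted and vector-valued variational estimates for ergodic averages}, arXiv:1409.7120.

\bibitem{LPW} J.~Li, J.~Pipher and L.~A. Ward, \emph{One-parameter and multiparameter function classes are intersections of finitely many dyadic classes}, arXiv:1204.6559.

\bibitem{M} Y.~Meyer, \emph{Wavelets and operators}, Cambridge University Press, 1992.

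\bibitem{PW} J.~Pipher and L.~A. Ward, \emph{BMO from dyadic BMO on the bidisc}, J. London Math. Soc. \textbf{77} (2008), 524--544.

\bibitem{St} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{T} S.~Treil, \emph{$H^1$ and dyadic $H^1$}, arXiv:0809.3288.

\end{thebibliography}

\end{document}
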